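\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{subfig}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{MainResult}{Main Result}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{The exact number of currencies in matching markets with endowments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many currencies it takes to clear a one-sided matching market with endowments.
Braverman, Liu, Xue, and Zhou \cite{BLXZ26} proved that every such market has a lexicographic dividend equilibrium, and they conjectured that two currencies are always enough.
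We disprove the conjecture and determine the worst case exactly: for $n \geq 4$ agents and goods, it is $n-2$ currencies.
The upper bound depends only on the number of kinds of goods, and it is attained by an equilibrium in the rejective core with non-negative prices.
The lower bound holds even when each agent owns exactly one unit and no cheapest bundle property is imposed.
We also show that supporting every allocation in the limit of the rejective core takes exactly $n-1$ currencies in the worst case.
\end{abstract}

\section{Introduction}

In one-sided matching without money, $n$ agents are to be assigned lotteries over $n$ indivisible goods.
Hylland and Zeckhauser \cite{HZ79} showed that one artificial currency is enough to do so efficiently when all agents receive the same budget.
They also showed that the approach breaks down when the agents own the goods and budgets are the market values of their endowments: there may be no competitive equilibrium.

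One response is to change the budgets.
Dividend equilibria and equilibria with slack \cite{AD86, MC92} let agents spend more than their endowments are worth.
The equilibria of \cite{EMZ23, GTV24} mix the value of an endowment with an exogenous income, and so respect ownership only approximately.
Another response is to change the prices.
For general economies in which agents may have no income, \cite{DS90, Flo01} replace the price vector with a hierarchy of price vectors, and \cite{Mar90} uses non-standard prices.
Konovalov and Marakulin \cite{KM02, KM06} show that these two approaches are equivalent, and they study generic properties and core equivalence.

Braverman, Liu, Xue, and Zhou \cite{BLXZ26} developed a concept of this kind for matching markets, the \emph{lexicographic dividend equilibrium} (LDE).
Prices are quoted in $d$ currencies, ranked so that no amount of a later currency buys a good priced in an earlier one, and unspent income is handed out as dividends.
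Their first main result states that every market has an LDE whose allocation lies in the rejective core of \cite{Kon05}.
Their construction uses at most $n$ currencies, and they give a market with three agents in which one currency is too few.
They conjecture that two currencies always suffice \cite[Section~5]{BLXZ26}.

The number of currencies measures how far a market is from having ordinary prices.
Efficiency alone never calls for more than one: if budgets can be chosen freely, then a single price vector supports any efficient assignment \cite{MP21}.
Further currencies are therefore a cost of respecting ownership.
Our first main result determines this cost.

\begin{MainResult}[Informal, see Theorems~\ref{thm:lower} and~\ref{thm:upper}]
Let $n \geq 4$.
Every one-sided matching market with endowments and $n$ goods has an LDE in the rejective core with at most $n-2$ currencies.
Some market with $n$ agents and $n$ goods has no LDE with fewer.
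\end{MainResult}

Thus the conjecture is true for up to four goods and false from five goods on.
The existence half allows any number of agents and any supplies of the $n$ goods.
It also gives prices that are non-negative and at which every agent minimizes her expenditure in each currency separately.

For the lower bound, it is not enough to exhibit one allocation that needs many currencies, because the market may have other equilibria that need few.
We construct a market that has only one LDE allocation.
For the upper bound, we start as \cite{BLXZ26} do, by sorting the equilibrium prices of perturbed markets by their orders of magnitude.
This leaves at most $n-1$ currencies.
To remove one more, we move to a nearby allocation at which the last two currencies can be merged.

\subsection{Core Convergence}

Debreu and Scarf \cite{DS63} proved that, under non-satiation and further assumptions, the core shrinks to the competitive allocations as an economy is replicated.
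With satiation, the corresponding equivalence is between the rejective core and dividend equilibria \cite{Kon05}.
The second main result of \cite{BLXZ26} identifies the limit of the rejective core of any matching market with its LDEs that satisfy the strong cheapest bundle property.
Our second result gives the number of currencies that this equivalence requires.

\begin{MainResult}[Informal, see Theorem~\ref{thm:core}]
With $n \geq 3$ goods, every allocation in the limit of the rejective core is supported by at most $n-1$ currencies, and this bound is tight.
\end{MainResult}

The upper bound here is a modest refinement of the recursive separation argument of \cite{BLXZ26}.
Its tightness explains why the last step in the proof of our first result has to change the allocation.

\section{Preliminaries}\label{sec:prelim}

A \emph{market} has $n$ agents and $m$ goods.
Good $j$ has supply $c_j > 0$, where $\sum_j c_j = n$.
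Agent $i$ has utilities $u_i \in \RR^m_+$ and an endowment $\omega_i \in \RR^m_+$, where $\sum_i \omega_i = c$.
The market is \emph{standard} if $m = n$ and every supply is $1$; this is the model of \cite{BLXZ26}.
A standard market with only $m$ kinds of goods (that is, $m$ distinct columns of $u$) can be treated as a market with $m$ goods by pooling the copies of each kind, pricing them equally, and splitting each agent's share evenly among them.

Let $\Delta_- \coloneqq \{y \in \RR^m_+ : \sum_j y_j \leq 1\}$ be the set of \emph{bundles}, and let $\Delta$ be the set of bundles with $\sum_j y_j = 1$.
We write $e_j$ for the $j$-th unit vector.
An \emph{allocation} is a profile $x \in \Delta^n$ with $\sum_i x_i = c$.
Agent $i$ \emph{consumes} good $j$ if $x_{ij} > 0$, \emph{owns} it if $\omega_{ij} > 0$, and \emph{values} it if $u_{ij} > 0$.
She is \emph{satiated} if $u_i \cdot x_i = \max_j u_{ij}$.
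She is \emph{active} on a set $H$ of goods if $x_i$ and $\omega_i$ are supported on $H$ and $u_i \cdot x_i < \max_{j \in H} u_{ij}$.

\begin{definition}[Lexicographic dividend equilibrium \cite{BLXZ26}]
A \emph{price matrix} with $d \geq 1$ currencies is a matrix $p \in \RR^{d \times m}$, with rows $p^{(1)}, \dots, p^{(d)}$, in which the first non-zero entry of each non-zero column is positive.
Given an allocation $x$, agent $i$ receives the dividend $\alpha^{(k)}_i \coloneqq \max\{p^{(k)} \cdot (x_i - \omega_i), 0\}$ in currency $k$, so her income in this currency is
\[
    b_i^{(k)} \coloneqq p^{(k)} \cdot \omega_i + \alpha_i^{(k)} = \max\{p^{(k)} \cdot x_i,\; p^{(k)} \cdot \omega_i\}.
\]
Let $k_i$ be the first $k$ with $b_i^{(k)} > 0$, or $d$ if there is none.
Her budget set is
\[
    C_i \coloneqq \{y \in \Delta_- : p^{(k)} \cdot y \leq b_i^{(k)} \text{ for all } k \leq k_i\}.
\]
The pair $(x,p)$ is an \emph{LDE} if $x_i$ maximizes $u_i \cdot y$ over $y \in C_i$ for every agent $i$.
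\end{definition}

We omit the dividends from the notation because $x$ and $p$ determine them.
An LDE has the \emph{strong cheapest bundle property} of \cite{BLXZ26} if no agent $i$ has a bundle $y$ with $u_i \cdot y \geq u_i \cdot x_i$ whose cost $py$ is lexicographically smaller than $px_i$.
The equilibria in our upper bounds satisfy more.
Define
\[
    K(x) \coloneqq \{q \in \RR^m_+ : q \cdot y \geq q \cdot x_i \text{ for all } i \text{ and all } y \in \Delta_- \text{ with } u_i \cdot y \geq u_i \cdot x_i\}.
\]
This is a polyhedral cone, since $y$ need only range over the vertices of a polytope.
We call an LDE \emph{frugal} if every row of $p$ lies in $K(x)$.
A frugal LDE has non-negative prices and the strong cheapest bundle property.

\begin{definition}[Rejective core \cite{Kon05}, as formulated in \cite{BLXZ26}]
Two disjoint sets of agents $A_1, A_2$ \emph{reject} an allocation $x$ if there are bundles $y_i$ with
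\[
    \sum_{i \in A_1 \cup A_2} y_i \leq \sum_{i \in A_1} \omega_i + \sum_{i \in A_2} x_i
\]
such that every member weakly prefers $y_i$ to $x_i$, every member of $A_1$ strictly prefers it, and at least one member strictly prefers it.
The \emph{rejective core} consists of the allocations that are not rejected.
We write $RC^\infty$ for the set of allocations $x$ such that, for every $N$, the $N$-fold replica of $x$ is in the rejective core of the market with $N$ copies of each agent.
\end{definition}

We record four elementary facts.
The \emph{level} $\ell(j)$ of good $j$ is the first $k$ with $p^{(k)}_j \neq 0$, or $\infty$ if there is none.
Row $k$ is positive on the goods of level $k$ and zero on the goods of greater level.

\begin{lemma}\label{lem:budget}
For any allocation and price matrix, $k_i = \min(\{d\} \cup \{\ell(j) : x_{ij} + \omega_{ij} > 0\})$.
The set $C_i$ consists of the bundles $y$ that are supported on $\{j : \ell(j) \geq k_i\}$ and satisfy $p^{(k_i)} \cdot y \leq b_i^{(k_i)}$.
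\end{lemma}

\begin{proof}
Let $\kappa$ be the displayed minimum.
Then $b_i^{(k)} = 0$ for $k < \kappa$, and $b_i^{(\kappa)} > 0$ if $\kappa < d$.
So $k_i = \kappa$.
The constraints $p^{(k)} \cdot y \leq 0$ for $k = 1, \dots, \kappa - 1$ successively exclude the goods of levels $1, \dots, \kappa-1$, and every bundle without these goods satisfies them.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $(x,p)$ be an LDE with $d \geq 2$.
If no agent is active on $H \coloneqq \{j : \ell(j) \geq d\}$, then deleting the last row of $p$ leaves an LDE.
This applies in particular if no good has level $d$.
\end{lemma}

\begin{proof}
Agents with $k_i < d$ keep their budget sets.
If $k_i = d$, then $x_i$ and $\omega_i$ are supported on $H$, and after the deletion agent $i$ can afford exactly the bundles supported on $H$.
As she is not active on $H$, the bundle $x_i$ is optimal among these.
If no good has level $d$, then these bundles were already affordable, so no agent is active on $H$.
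\end{proof}

\begin{lemma}\label{lem:cone}
Let $x$ and $x'$ be allocations.
\begin{enumerate}[label=(\alph*)]
    \item If $\supp x'_i \subseteq \supp x_i$ for all $i$, then $K(x) \subseteq K(x')$.
    \item If $q \in K(x)$ and $q \cdot x_i > 0$, then $x_i$ maximizes $u_i \cdot y$ over the bundles with $q \cdot y \leq q \cdot x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we use the same device as the proof of the strong cheapest bundle property in \cite{BLXZ26}.
Let $q \in K(x)$, and let $y$ be a bundle with $u_i \cdot y \geq u_i \cdot x'_i$.
For small $\gamma > 0$, the vector $x_i + \gamma(y - x'_i)$ is a bundle that agent $i$ weakly prefers to $x_i$.
Hence $q \cdot y \geq q \cdot x'_i$.
For (b), if such a bundle $y$ were strictly better than $x_i$, then $(1-\gamma)y$ would be both better and cheaper than $x_i$ for small $\gamma > 0$.
\end{proof}

\begin{lemma}\label{lem:dual}
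Let $H$ be a set of goods and $\pi \in \RR^H_+$.
Suppose $x_i \in \Delta$ maximizes $u_i \cdot y$ over the bundles supported on $H$ with $\pi \cdot y \leq b$, and $u_i \cdot x_i < \max_{j \in H} u_{ij}$.
Then $\pi \cdot x_i = b$, and there are $\lambda > 0$ and $\mu \geq 0$ such that $\pi_j \geq \lambda u_{ij} - \mu$ for all $j \in H$, with equality if $x_{ij} > 0$.
\end{lemma}

\begin{proof}
Linear programming duality gives $a, \beta \geq 0$ such that $\beta(b - \pi \cdot x_i) = 0$ and $u_{ij} \leq a + \beta \pi_j$ on $H$, with equality on $\supp x_i$.
If $\beta = 0$, then $u_i \cdot x_i = a \geq \max_{j \in H} u_{ij}$.
So $\beta > 0$, and we take $\lambda = 1/\beta$ and $\mu = a/\beta$.
\end{proof}

\section{The Number of Currencies}\label{sec:number}

We first describe a standard market $\mathcal{E}_n$, for $n \geq 4$, that needs many currencies.
Each agent $i < n$ has good $i$ as her favorite and a single fallback $f(i) > i$, where
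\[
    f(1) = 4, \qquad f(2) = n, \qquad f(i) = \min\{i+2, n\} \quad (3 \leq i \leq n-1).
\]
The utilities $u$ and a target allocation $x^*$ are
\begin{align*}
    u_i &= 4e_i + e_{f(i)}, & x^*_i &= \tfrac23 e_i + \tfrac13 e_{f(i)} \qquad (i < n), \\
    u_n &= 3e_1 + 2e_2 + e_3, & x^*_n &= \tfrac13 (e_1 + e_2 + e_3).
\end{align*}
The endowments are $\omega_i = x^*_i - \theta v_i$, where $\theta = 5^{-n-2}$ and the net trades $v_i$ are
\begin{align*}
    v_1 &= e_4 - e_3, & v_i &= e_{f(i)} - e_{i+1} \qquad (3 \leq i \leq n-1), \\
    v_2 &= 2e_2 - e_1 - e_n, & v_n &= e_1 - 2e_2 + e_3.
\end{align*}
The trades of agents $3, \dots, n-1$ telescope:
\begin{equation}\label{eq:telescope}
    \sum_{i=k}^{n-1} v_i = e_n - e_{k+1} \qquad (3 \leq k \leq n-1).
\end{equation}
Hence $\sum_i v_i = 0$, and both $x^*$ and $\omega$ are doubly stochastic.
Table~\ref{table:five} shows $\mathcal{E}_5$.

\begin{table}
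    \centering
    \subfloat[Utilities]{\begin{tabular}{c|ccccc}
        & 1 & 2 & 3 & 4 & 5 \\
        \hline
        1 & 4 & 0 & 0 & 1 & 0 \\
        2 & 0 & 4 & 0 & 0 & 1 \\
        3 & 0 & 0 & 4 & 0 & 1 \\
        4 & 0 & 0 & 0 & 4 & 1 \\
        5 & 3 & 2 & 1 & 0 & 0
    \end{tabular}}
    \qquad\qquad
    \subfloat[Allocation]{\begin{tabular}{c|ccccc}
        & 1 & 2 & 3 & 4 & 5 \\
        \hline
        1 & $2/3$ & 0 & 0 & $1/3$ & 0 \\
        2 & 0 & $2/3$ & 0 & 0 & $1/3$ \\
        3 & 0 & 0 & $2/3$ & 0 & $1/3$ \\
        4 & 0 & 0 & 0 & $2/3$ & $1/3$ \\
        5 & $1/3$ & $1/3$ & $1/3$ & 0 & 0
    \end{tabular}}

    \subfloat[Endowments]{\begin{tabular}{c|ccccc}
        & 1 & 2 & 3 & 4 & 5 \\
        \hline
        1 & $2/3$ & 0 & $\theta$ & $1/3-\theta$ & 0 \\
        2 & $\theta$ & $2/3-2\theta$ & 0 & 0 & $1/3+\theta$ \\
        3 & 0 & 0 & $2/3$ & $\theta$ & $1/3-\theta$ \\
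        4 & 0 & 0 & 0 & $2/3$ & $1/3$ \\
        5 & $1/3-\theta$ & $1/3+2\theta$ & $1/3-\theta$ & 0 & 0
    \end{tabular}}
    \caption{A market that needs three currencies (rows are agents, columns are goods)}
    \label{table:five}
\end{table}

The allocation $x^*$ is an LDE allocation at the prices
\[
    p^{(1)} = 2e_1 + e_2, \qquad p^{(k)} = e_{k+1} \quad (2 \leq k \leq n-2).
\]
Indeed, each agent $i < n$ can afford exactly $2/3$ of her favorite good and gets her fallback for free.
Agent $n$ has income $1$ in the first currency, and $u_{nj} \leq 1 + p^{(1)}_j$ for all $j$, so she cannot exceed the utility $2$ of $x^*_n$.

\begin{theorem}\label{thm:lower}
For every $n \geq 4$, every LDE of $\mathcal{E}_n$ has allocation $x^*$ and at least $n-2$ currencies.
\end{theorem}

The proof is in Section~\ref{sec:lower}.
To see the idea, try giving good $3$ a small price $\pi_3$ in the first currency.
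Agent $n$ keeps consuming all three of her goods only if $\pi_2 = (\pi_1 + \pi_3)/2$.
Relative to $x^*$, agent $1$ then gains $\theta\pi_3$ in purchasing power and agent $2$ loses the same amount.
Since good $2$ is cheaper than good $1$, agent $2$ releases more of good $2$ than agent $1$ absorbs of good $1$.
To clear goods $1$, $2$, and $3$, agent $n$ would have to hold more than one unit.
So good $3$ needs a new currency.
This obstruction then travels down the chain of agents.
Agent $k$ sells good $k+1$, and if this sale earned her anything in her own currency, she would demand more of good $k$ than the earlier agents leave for her.

No market is worse than $\mathcal{E}_n$.
Let $D(1) = D(2) = 1$, $D(3) = 2$, and $D(m) = m-2$ for $m \geq 4$.

\begin{theorem}\label{thm:upper}
Every market with $m$ goods has a frugal LDE with at most $D(m)$ currencies.
Its allocation lies in $RC^\infty$.
\end{theorem}

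Together with Theorem~\ref{thm:lower} and the three-agent market without a one-currency LDE in \cite[Table~3]{BLXZ26}, this shows that $D(m)$ is the optimal bound for every $m$.

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.
We tax an $\eps$ fraction of each agent's wealth, give everyone one unit of income, and let $\eps \to 0$.
Since some good is free, the limit has at most $m-1$ currencies.
If it has exactly $m-1$, then each currency prices one new good, and each agent consumes at most two goods.
The difference between the perturbed allocation and its limit is then a circulation on a graph whose vertices are goods and whose edges are agents.
Conservation across the last two cuts of this graph tells us how to adjust the allocation so that the last two priced goods can share a currency.
The argument needs the buyers of these two goods to pay a vanishing tax, and this is where $m \geq 4$ enters.

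\section{Core Convergence}\label{sec:core}

Theorem~\ref{thm:upper} is free to choose its allocation.
An allocation that is given in advance can cost one more currency.

\begin{theorem}\label{thm:core}
In a market with $m \geq 2$ goods, $RC^\infty$ is the set of allocations of frugal LDEs with at most $m-1$ currencies.
For every $n \geq 3$, there is a standard market with $n$ goods and an allocation $x \in RC^\infty$ such that every LDE with allocation $x$ has at least $n-1$ currencies.
\end{theorem}

One containment is a special case of a result of \cite{BLXZ26}.
We include its proof, which is short because frugal prices are non-negative.

\begin{proposition}\label{prop:stable}
The allocation of a frugal LDE lies in $RC^\infty$.
\end{proposition}

\begin{proof}
A replica of a frugal LDE is a frugal LDE, so it suffices to show that no $A_1, A_2$ reject $x$.
Suppose they do, with bundles $y_i$.
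Each member $i$ who strictly improves has $p^{(k)} \cdot y_i > b_i^{(k)}$ for some $k \leq k_i$.
Let $k$ be the least index that occurs in this way for any such member.
Members of $A_2$ have $p^{(k)} \cdot y_i \geq p^{(k)} \cdot x_i$ by frugality.
A member of $A_1$ has $k_i \geq k$.
If $k_i > k$, then $p^{(k)} \cdot y_i \geq 0 = p^{(k)} \cdot \omega_i$.
If $k_i = k$, then $p^{(k)} \cdot y_i > p^{(k)} \cdot \omega_i$ by the minimality of $k$.
The inequality is strict for a member who attains $k$.
So the coalition's bundles cost strictly more than its resources at $p^{(k)}$, which is impossible because $p^{(k)} \geq 0$.
\end{proof}

The rest of Theorem~\ref{thm:core} is proved in Appendix~\ref{app:core}.

\section{Discussion}

Matching markets with endowments cannot be cleared with any fixed number of currencies.
In the worst case, almost every good needs a currency of its own, even though all utilities lie in $\{0,1,2,3,4\}$ and no agent values more than three goods.
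On the other hand, the bounds do not grow with the number of agents, and two currencies suffice whenever there are at most four kinds of goods.

Two questions remain.
The first is how common the worst case is.
The market $\mathcal{E}_n$ relies on exact cancellations among the endowments, and our results do not say how many currencies are needed when the utilities and the non-zero endowments are generic.
The second is the complexity of deciding whether a given market has an LDE with a given number of currencies.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We begin with a fact that holds in any market.

\begin{lemma}\label{lem:interior}
Let $(x,p)$ be an LDE.
Suppose agent $i$ consumes every good she values and has two different positive utilities.
Let $\pi = p^{(k_i)}$.
\begin{enumerate}[label=(\alph*)]
    \item There are $\lambda > 0$ and $\mu \geq 0$ with $\pi_j = \lambda u_{ij} - \mu$ for every good $j$ that she consumes.
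    \item Her favorite goods have level $k_i$, and $\pi \cdot x_i \geq \pi \cdot \omega_i$.
    \item If she consumes a good $j$ that she does not value, then $\pi_j = \mu = 0$.
    In particular, this cannot happen if $\pi$ vanishes on a good that she values.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:budget}, we may apply Lemma~\ref{lem:dual} with $H = \{j : \ell(j) \geq k_i\}$ and $b = b_i^{(k_i)}$.
This gives (a) and $\pi \cdot x_i = b \geq \pi \cdot \omega_i$.
The remaining claims follow from (a) because $\pi \geq 0$ on $H$.
\end{proof}

Now fix an LDE $(x,p)$ of $\mathcal{E}_n$, and put $t_i \coloneqq x_{ii} - 2/3$ for $i < n$.

\begin{lemma}\label{lem:near}
Every agent consumes every good she values.
\end{lemma}

\begin{proof}
Since $\omega_i \in C_i$, we have $u_i \cdot x_i \geq u_i \cdot \omega_i$.
This gives $u_n \cdot x_n \geq 2$, and $u_i \cdot x_i \geq 3 - 7\theta$ for $i < n$.
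For $i < n$ we also have $u_i \cdot x_i \leq 4x_{ii} + (1 - x_{ii}) = 3 + 3t_i$, so $t_i \geq -3\theta$.
Hence $x_{nj} \leq 1/3 - t_j \leq 1/3 + 3\theta$ for $j \leq 3$.
Together with $3x_{n1} + 2x_{n2} + x_{n3} \geq 2$, this yields
\[
    x_{nj} \geq 1/3 - 15\theta > 0 \quad\text{and}\quad t_j \leq 15\theta \qquad (j \leq 3).
\]
The bound $u_i \cdot x_i \geq 3 - 7\theta$ says that $x_{i,f(i)} \geq 1/3 - 7\theta - 4t_i$.
So $t_{f(i)} \leq 7\theta + 4t_i$ whenever $f(i) < n$.
Every $j \in \{4, \dots, n-1\}$ equals $f(i)$ for some $i < j$, so induction gives $t_i \leq 3 \cdot 5^i \theta$ for all $i < n$.
Therefore $x_{i,f(i)} \geq 1/3 - 3 \cdot 5^n \theta > 0$.
\end{proof}

So Lemma~\ref{lem:interior} applies to every agent.
Writing $\pi = p^{(k_i)}$ for the currency of the agent in question, we obtain
\begin{align}
    &k_i = \ell(i), \quad \pi_i \geq 4\pi_{f(i)} && \text{for agent } i < n, \label{eq:ratio} \\
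    &k_n = \ell(1), \quad \pi_1 > \pi_2 > \pi_3 \geq 0, \quad \pi_1 + \pi_3 = 2\pi_2 && \text{for agent } n. \label{eq:affine}
\end{align}
Agent $n$ consumes goods $2$ and $3$, and each agent $i \in \{3, \dots, n-1\}$ owns good $i+1$.
By Lemma~\ref{lem:budget},
\begin{equation}\label{eq:order}
    \ell(1) = \ell(2) \leq \ell(3) \leq \dots \leq \ell(n) \quad\text{and}\quad \ell(n-1) \leq d.
\end{equation}

\begin{lemma}\label{lem:top}
We have $\ell(2) < \ell(3)$, and $x_i = x^*_i$ for $i \in \{1, 2, n\}$.
\end{lemma}

\begin{proof}
Let $\pi = p^{(\ell(1))}$.
By \eqref{eq:order}, $\pi$ is non-negative with support $\{1, \dots, r\}$ for some $r \geq 2$.
Agents with $k_i = \ell(1)$ have $\pi \cdot x_i \geq \pi \cdot \omega_i$, and the others neither own nor consume any of the goods $1, \dots, r$.
Since $\sum_i x_i = \sum_i \omega_i$, it follows that
\begin{equation}\label{eq:walras}
    \pi \cdot x_i = \pi \cdot \omega_i \quad \text{for all } i.
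\end{equation}
If $r = n$, then following fallbacks in \eqref{eq:ratio} shows that $\pi_n < \pi_j$ for all $j < n$.
In this case we subtract $\pi_n$ from every entry of $\pi$, so that $r$ becomes $n-1 \geq 3$.
This preserves \eqref{eq:walras}, because $x_i, \omega_i \in \Delta$.
It also preserves Lemma~\ref{lem:interior}(a), with a larger $\mu$, and hence Lemma~\ref{lem:interior}(c) and the price relations in \eqref{eq:ratio} and \eqref{eq:affine}.
We may therefore assume $\pi_n = 0$.

By Lemma~\ref{lem:interior}(c), a good $j \leq r$ is consumed only by agents who value it.
There are two such agents.
Agent $j$ holds $2/3 + t_j$, and the other holds $1/3 - t_j$.
The other is agent $n$ if $j \leq 3$, and is the agent $i$ with $f(i) = j$ if $j \geq 4$.

Suppose that $r \geq 3$.
The only priced good that agent $r$ owns or consumes is good $r$, so \eqref{eq:walras} gives $t_r = 0$.
If $f(i) \leq r$, then $t_i \leq t_{f(i)}$, since agent $i$ holds at most one unit.
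Consequently,
\begin{equation}\label{eq:parity}
    t_3 \leq 0 \ \text{ if $r$ is odd}, \qquad t_1 \leq t_4 \leq 0 \ \text{ if $r$ is even}.
\end{equation}
By \eqref{eq:affine}, we have $\pi \cdot v_n = 0$ and $\pi \cdot v_2 = \pi_3$.
So \eqref{eq:walras} for agents $n$ and $2$ reads $\pi_1 t_1 + \pi_2 t_2 + \pi_3 t_3 = 0$ and $\pi_2 t_2 = -\theta\pi_3$.
Thus
\begin{equation}\label{eq:t1}
    \pi_1 t_1 = \pi_3(\theta - t_3).
\end{equation}
Let $z \geq 0$ be the total amount that agent $n$ consumes of goods she does not value.
Then
\begin{equation}\label{eq:z}
    z = t_1 + t_2 + t_3 = \Bigl(1 - \frac{\pi_3}{\pi_1}\Bigr) t_3 - \theta \Bigl(\frac{\pi_3}{\pi_2} - \frac{\pi_3}{\pi_1}\Bigr).
\end{equation}
Since $\pi_1 > \pi_2 > \pi_3 > 0$, this forces $t_3 > 0$.
By \eqref{eq:parity}, $r$ is even and $t_1 \leq t_4 \leq 0$.
Now \eqref{eq:t1} gives $t_3 \geq \theta$, and \eqref{eq:z} gives $z \geq \theta(1 - \pi_3/\pi_2) > 0$.
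By Lemma~\ref{lem:interior}(c), agent $n$ has $\mu = 0$, so $\pi_3 = \pi_1/3$.
On the other hand, $\pi_4 \leq \pi_1/4$ by \eqref{eq:ratio}.
Equation \eqref{eq:walras} for agent $1$ now yields the contradiction
\[
    0 < \theta(\pi_3 - \pi_4) = \pi_1 t_1 - \pi_4 t_4 \leq (\pi_1 - \pi_4)\, t_4 \leq 0.
\]

Hence $r = 2$, so no subtraction took place and $\ell(2) < \ell(3)$.
By \eqref{eq:affine}, $\pi_1 = 2\pi_2$.
Then \eqref{eq:walras} for agents $1$ and $2$ gives $t_1 = t_2 = 0$, and so $x_{n1} = x_{n2} = 1/3$.
Each of the agents $1$, $2$, and $n$ values a good on which $\pi$ vanishes.
By Lemma~\ref{lem:interior}(c), they consume only goods they value, which determines their bundles.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $3 \leq k \leq n-2$, and suppose $x_i = x^*_i$ for all $i < k$ and for $i = n$.
Then $\ell(k) < \ell(k+1)$ and $x_k = x^*_k$.
\end{lemma}

\begin{proof}
Let $\pi = p^{(\ell(k))}$, which is non-negative on the goods $k, \dots, n$ by \eqref{eq:order}.
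Each agent $i \in \{k, \dots, n-1\}$ has $k_i \geq \ell(k)$ and hence $\pi \cdot (x_i - \omega_i) \geq 0$.
This follows from Lemma~\ref{lem:interior}(b) if $k_i = \ell(k)$, and from Lemma~\ref{lem:budget} otherwise.
By hypothesis, these agents together consume $\sum_{i=k}^{n-1} x^*_i$.
Summing over them and using \eqref{eq:telescope} gives $\pi_{k+1} \leq \pi_n$.

If $\pi_n > 0$, then the goods $k, \dots, n$ all have the same level.
Following fallbacks from $k+1$ to $n$ in \eqref{eq:ratio} then gives $\pi_{k+1} \geq 4\pi_n$, a contradiction.
So $\pi_{k+1} = 0$, that is, $\ell(k) < \ell(k+1)$.
By Lemma~\ref{lem:budget}, agents $k+1, \dots, n-1$ do not consume good $k$, so $x_{kk} = 2/3$.
Finally, $\pi_{f(k)} = 0$, so Lemma~\ref{lem:interior}(c) gives $x_k = x^*_k$.
\end{proof}

By Lemmas~\ref{lem:top} and~\ref{lem:chain}, $x_i = x^*_i$ for all $i \neq n-1$, and market clearing gives $x = x^*$.
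Moreover, $1 \leq \ell(2) < \ell(3) < \dots < \ell(n-1) \leq d$, so $d \geq n-2$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

By Proposition~\ref{prop:stable}, we only need to construct the LDE.
We start from a version of equilibrium with slack (compare \cite{MC92, EMZ23, GTV24}).
Appendix~\ref{app:slack} proves it in the form that we need.

\begin{lemma}\label{lem:slack}
For every $\eps \in (0,1)$, there are an allocation $x^\eps$ and prices $p^\eps \in K(x^\eps)$ with $\min_j p^\eps_j = 0$ such that each $x^\eps_i$ maximizes $u_i \cdot y$ over $\{y \in \Delta_- : p^\eps \cdot y \leq 1 + (1-\eps)\, p^\eps \cdot \omega_i\}$.
\end{lemma}

Let $g^\eps_i \coloneqq p^\eps \cdot (x^\eps_i - \omega_i)$ be the net spending of agent $i$.
We have $g^\eps_i \leq 1 - \eps\, p^\eps \cdot \omega_i$ and $\sum_i g^\eps_i = 0$, so
\begin{equation}\label{eq:bounded}
    |g^\eps_i| \leq n \quad\text{and}\quad \eps\, p^\eps \cdot c \leq n.
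\end{equation}
All limits below are taken along a sequence $\eps \to 0$ with the following properties: $x^\eps$ converges to an allocation $x$; the supports $S_i \coloneqq \supp x^\eps_i$ and $\supp p^\eps$ are constant; and all prices and all ratios of positive prices converge in $[0,\infty]$.
By Lemma~\ref{lem:cone}(a), the cone $K \coloneqq K(x^\eps)$ does not depend on $\eps$, and
\begin{equation}\label{eq:K}
    K \subseteq K(x') \quad \text{for every allocation $x'$ with $\supp x'_i \subseteq S_i$ for all $i$}.
\end{equation}
This includes $x' = x$.

\subsection{An equilibrium with at most $m-1$ currencies}

Group the goods whose prices tend to infinity into classes $G_1, \dots, G_L$ (possibly $L = 0$), so that two goods are in the same class when the ratio of their prices has a limit in $(0,\infty)$.
List the classes from the fastest growing to the slowest, and let $s^\eps_k$ be the price of a fixed good in $G_k$.
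Let $G_{L+1}$ be the set of goods with bounded prices, and put $s^\eps_{L+1} = 1$.
Write $H_k \coloneqq G_k \cup \dots \cup G_{L+1}$.

The projection of $K$ onto the coordinates in $H_k$ is a polyhedral cone and is therefore closed.
So for each $k \leq L+1$ there is a vector $q^{(k)} \in K$ with
\[
    q^{(k)}_j = \lim p^\eps_j / s^\eps_k \quad \text{for all } j \in H_k.
\]
In the price matrix $q$ with these rows, the goods in $G_k$ have level $k$ for $k \leq L$, and the goods in $G_{L+1}$ have level $L+1$ or $\infty$.

\begin{lemma}\label{lem:limit}
The pair $(x,q)$ is a frugal LDE.
\end{lemma}

\begin{proof}
The rows lie in $K(x)$ by \eqref{eq:K}.
Fix an agent $i$ and let $k = k_i$.
By Lemma~\ref{lem:budget}, $x_i$ and $\omega_i$ are supported on $H_k$.
Her budget in Lemma~\ref{lem:slack}, divided by $s^\eps_k$, therefore has a finite limit $\beta \geq q^{(k)} \cdot \omega_i$.
Since she can afford $x^\eps_i$, also $\beta \geq q^{(k)} \cdot x_i$.
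So $\beta \geq b_i^{(k)}$.
Moreover, $\beta > 0$: if $k \leq L$ then $b_i^{(k)} > 0$, and if $k = L+1$ then $\beta \geq 1$.

Any $y \in C_i$ is supported on $H_k$ and has $q^{(k)} \cdot y \leq \beta$.
So for fixed $\gamma \in (0,1)$, the bundle $(1-\gamma)y$ is affordable at $p^\eps$ for small $\eps$, and $(1-\gamma)\, u_i \cdot y \leq u_i \cdot x^\eps_i$.
Letting $\eps \to 0$ and then $\gamma \to 0$ gives $u_i \cdot y \leq u_i \cdot x_i$.
\end{proof}

A good with $p^\eps_j = 0$ has level $\infty$, so at most $m-1$ finite levels occur.
Each of $1, \dots, L$ occurs.
If $L \geq 1$ and level $L+1$ does not occur, we delete the last row by Lemma~\ref{lem:delete}.
We are left with a frugal LDE with at most $\max\{1, m-1\}$ currencies.
This proves the theorem unless $m \geq 4$ and exactly $m-1$ finite levels occur.

\subsection{The structure of the remaining case}

In the remaining case, we can number the goods so that good $j$ has level $j$ for every $j < m$.
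Write $W = m-2$, $Y = m-1$, and $Z = m$ for the last three goods, and note that $W \geq 2$.
Then
\[
    p^\eps_{j+1}/p^\eps_j \to 0 \ \ (j < m), \qquad p^\eps_W \to \infty, \qquad p^\eps_Y \to \rho \in (0,\infty], \qquad p^\eps_Z = 0,
\]
and $x$ is a frugal LDE allocation for the rows $q^{(1)}, \dots, q^{(m-1)}$.
From now on, $\eps$ is sufficiently small, and ``active'' refers to the allocation $x$.

\begin{lemma}\label{lem:structure}
For every agent $i$, the following hold.
\begin{enumerate}[label=(\alph*)]
    \item If $j = \min S_i$ and $p^\eps_j \to \infty$, then $\omega_i$ is supported on $\{j, \dots, m\}$ and $\omega_{ij} = x_{ij}$.
    \item We have $|S_i| \leq 2$. If $|S_i| = 2$ and $\omega_{i1} = 0$, then $g^\eps_i \to 1$.
    \item If $i$ is active on $\{k, \dots, m\}$, where $k \in \{W, Y\}$, then $S_i \subseteq \{k, \dots, m\}$ and $g^\eps_i \to 1$.
\end{enumerate}
\end{lemma}

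\begin{proof}
For (a), let $a \leq j$ be the first good in $S_i \cup \supp \omega_i$.
Then $g^\eps_i / p^\eps_a \to x_{ia} - \omega_{ia}$, and this limit is $0$ by \eqref{eq:bounded}.
If $a < j$, then $\omega_{ia} = x_{ia} = 0$, contrary to the choice of $a$.
So $a = j$.

For (b) and (c), first consider an agent with $\omega_{i1} = 0$ who is not satiated at $x^\eps_i$.
She spends her whole budget by Lemma~\ref{lem:dual}, so $g^\eps_i = 1 - \eps\, p^\eps \cdot \omega_i$.
This tends to $1$, because $\eps = O(1/p^\eps_1)$ by \eqref{eq:bounded} and $p^\eps \cdot \omega_i = O(p^\eps_2)$.

An agent who is satiated at $x^\eps_i$ consumes only her cheapest favorite goods, since $p^\eps \in K(x^\eps)$.
The prices are distinct, so she has $|S_i| = 1$.
This proves the second claim in (b).
If an unsatiated agent consumed three goods $a < b < j$, then Lemma~\ref{lem:dual} would give
\[
    \frac{p^\eps_b - p^\eps_j}{p^\eps_a - p^\eps_j} = \frac{u_{ib} - u_{ij}}{u_{ia} - u_{ij}}.
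\]
The left side is positive and tends to $0$, while the right side is constant.
So $|S_i| \leq 2$.

In (c), agent $i$ is not satiated at $x^\eps_i$ and has $\omega_{i1} = 0$, so $g^\eps_i \to 1$.
There are goods $a, b \geq k$ with $x_{ib} > 0$ and $u_{ia} > u_{ib}$.
The multiplier $\lambda^\eps$ of Lemma~\ref{lem:dual} satisfies $\lambda^\eps (u_{ia} - u_{ib}) \leq p^\eps_a - p^\eps_b \leq p^\eps_k$.
So every $j \in S_i$ has $p^\eps_j \leq \lambda^\eps u_{ij} = O(p^\eps_k)$, which means that $j \geq k$.
\end{proof}

If no agent is active on $\{Y,Z\}$, then Lemma~\ref{lem:delete} deletes row $m-1$ and we are done.
So fix an agent $h$ who is active on $\{Y,Z\}$.
By Lemma~\ref{lem:structure}(c), $S_h \subseteq \{Y,Z\}$ and
\begin{equation}\label{eq:h}
    g^\eps_h = p^\eps_Y (x^\eps_{hY} - \omega_{hY}) \to 1.
\end{equation}
Hence $Y \in S_h$.
Good $Z$ is free, so $u_{hZ} \leq u_h \cdot x_h < u_{hY}$, and therefore $x_{hZ} > 0$.
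In particular, $S_h = \{Y,Z\}$.

For each agent with $|S_i| = 2$, write $S_i = \{j_i, f_i\}$ with $j_i < f_i$, and define the flow $\xi^\eps_i \in \RR$ by $x^\eps_i - x_i = \xi^\eps_i (e_{j_i} - e_{f_i})$.
By the definition of $g^\eps_i$,
\begin{equation}\label{eq:flow}
    (p^\eps_{j_i} - p^\eps_{f_i})\, \xi^\eps_i = p^\eps \cdot (\omega_i - x_i) + g^\eps_i.
\end{equation}
Agents with $|S_i| = 1$ have $x^\eps_i = x_i$.
Since $x^\eps$ and $x$ assign the same total amount of the goods $1, \dots, k$,
\begin{equation}\label{eq:cut}
    \sum_{i \,:\, j_i \leq k < f_i} \xi^\eps_i = 0 \quad \text{for every } k.
\end{equation}

\begin{lemma}\label{lem:rho}
We have $\rho < \infty$ and $x_{hY} > 0$.
\end{lemma}

\begin{proof}
Suppose $\rho = \infty$, and consider the agents with $f_i = Z$.
Lemma~\ref{lem:structure}(a) applies to all of them and gives $p^\eps \cdot (\omega_i - x_i) \geq 0$.
So $\xi^\eps_i \geq g^\eps_i / p^\eps_{j_i}$ by \eqref{eq:flow}.
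If $j_i < Y$, then $\liminf p^\eps_Y \xi^\eps_i \geq 0$ by \eqref{eq:bounded}.
If $j_i = Y$, then $\liminf p^\eps_Y \xi^\eps_i \geq 1$ by Lemma~\ref{lem:structure}(a) and (b).
Agent $h$ is of the second kind, which contradicts \eqref{eq:cut} for $k = Y$.
So $\rho < \infty$, and \eqref{eq:h} gives $x_{hY} = \omega_{hY} + 1/\rho > 0$.
\end{proof}

Let $I$ be the set of agents with $|S_i| = 2$ and $j_i = W$.
For $i \in I$, Lemma~\ref{lem:structure}(a) shows that $\omega_i$ is supported on $\{W,Y,Z\}$ and $\omega_{iW} = x_{iW}$.
Let $\sigma_i \coloneqq \omega_{iY} - x_{iY}$ be her net sale of good $Y$.

\begin{lemma}\label{lem:tau}
Every $i \in I$ has $x_{i f_i} > 0$.
There are real numbers $(\tau_i)_{i \in I}$ with sum $0$ such that $\tau_i \geq \sigma_i + 1/\rho$ for all $i \in I$, and $\tau_i \geq 0$ whenever $x_{iW} = 0$.
\end{lemma}

\begin{proof}
We may assume $I \neq \varnothing$.
For $i \in I$ we have $p^\eps \cdot (\omega_i - x_i) = p^\eps_Y \sigma_i$.
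Since $W \geq 2$, Lemma~\ref{lem:structure}(b) gives $g^\eps_i \to 1$.
By \eqref{eq:flow},
\begin{equation}\label{eq:limitflow}
    p^\eps_W\, \xi^\eps_i \to \rho\sigma_i + 1 \qquad (i \in I).
\end{equation}
Every other agent in \eqref{eq:cut} for $k = W$ has $j_i < W$ and $f_i \in \{Y,Z\}$.
For her, Lemma~\ref{lem:structure}(a) gives $p^\eps \cdot (\omega_i - x_i) \geq -p^\eps_Y$.
So the right side of \eqref{eq:flow} is bounded below, and $\liminf p^\eps_W \xi^\eps_i \geq 0$.
It follows from \eqref{eq:cut} that $\sum_{i \in I} (\rho\sigma_i + 1) \leq 0$.
That is, the mean $\bar\sigma$ of the $\sigma_i$ is at most $-1/\rho$.
The numbers $\tau_i \coloneqq \sigma_i - \bar\sigma$ therefore have sum $0$ and satisfy $\tau_i \geq \sigma_i + 1/\rho$.

If $x_{iW} = 0$, then $\xi^\eps_i > 0$, so \eqref{eq:limitflow} gives $\tau_i \geq \sigma_i + 1/\rho \geq 0$.
If $x_{i f_i} = 0$, then $x_i = e_W$, so $\xi^\eps_i < 0$ and $\sigma_i \geq 0$.
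This contradicts \eqref{eq:limitflow}.
\end{proof}

\subsection{Merging the last two currencies}

For small $\delta > 0$, define
\[
    x'_i \coloneqq x_i + \delta\tau_i (e_W - e_{f_i}) \quad (i \in I), \qquad
    x'_h \coloneqq x_h + \delta \sum_{i \in I} \tau_i e_{f_i},
\]
and $x'_i \coloneqq x_i$ for all other agents.
Row and column sums are unchanged because $\sum_{i \in I} \tau_i = 0$.
The entries are non-negative by Lemma~\ref{lem:tau} and because $x_{hY}, x_{hZ} > 0$.
So $x'$ is an allocation, and $\supp x'_i \subseteq S_i$ for all $i$.

On the goods $(W,Y,Z)$, the row $q^{(m-2)}$ equals $(1,0,0)$, and the row $q^{(m-1)}$ equals $(a,\rho,0)$ for some $a \geq 0$.
For small $\delta$, the vector
\[
    \pi \coloneqq (1 - \delta a/\rho)\, q^{(m-2)} + (\delta/\rho)\, q^{(m-1)}
\]
lies in $K$ and equals $(1,\delta,0)$ on these goods.
Let $p'$ be the price matrix with the $m-2$ rows $q^{(1)}, \dots, q^{(m-3)}, \pi$.
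All of these rows lie in $K(x')$ by \eqref{eq:K}.
It remains to show that $(x', p')$ is an LDE.

An agent who owns a good $j < W$, or consumes one in $x'$, is not in $I \cup \{h\}$.
Her bundle is unchanged, and so is her budget set, by Lemma~\ref{lem:budget}.
Any other agent can afford exactly the bundles $y$ supported on $\{W,Y,Z\}$ with $\pi \cdot y \leq \max\{\pi \cdot x'_i, \pi \cdot \omega_i\}$.
By Lemma~\ref{lem:cone}(b), $x'_i$ is optimal for her as soon as $\pi \cdot (x'_i - \omega_i) > 0$.
There are three cases.
\begin{itemize}
    \item Suppose $i \in I$. Since $\pi_{f_i} \in \{0,\delta\}$,
    \[
        \pi \cdot (x'_i - \omega_i) = \delta\tau_i (1 - \pi_{f_i}) - \delta\sigma_i \geq \delta/\rho - O(\delta^2) > 0.
    \]
    \item Suppose $i \notin I$ and $i$ is active on $\{W,Y,Z\}$. This case includes $h$.
    By Lemma~\ref{lem:structure}(b) and (c), either $S_i = \{W\}$ or $S_i \subseteq \{Y,Z\}$.
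    So $x^\eps_{iW} = x_{iW}$, and
    \[
        g^\eps_i = p^\eps_W (x_{iW} - \omega_{iW}) + p^\eps_Y (x^\eps_{iY} - \omega_{iY}) \to 1.
    \]
    This forces $x_{iW} = \omega_{iW}$ and $x_{iY} - \omega_{iY} = 1/\rho$.
    The bundles $x'_i$ and $x_i$ differ only in $Y$ and $Z$, and by $O(\delta)$.
    Hence $\pi \cdot (x'_i - \omega_i) = \delta/\rho + O(\delta^2) > 0$.
    \item Suppose $i \notin I$ and $i$ is not active on $\{W,Y,Z\}$.
    Then $x'_i = x_i$ is optimal among all bundles supported on these goods.
\end{itemize}
So for small $\delta > 0$, the pair $(x', p')$ is a frugal LDE with $m-2$ currencies. \qed

\begin{thebibliography}{BLXZ26}

\bibitem[AD86]{AD86}
R.~J. Aumann and J.~H. Dr\`eze.
Values of markets with satiation or fixed prices.
\emph{Econometrica}, 54(6):1271--1318, 1986.

\bibitem[BLXZ26]{BLXZ26}
M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou.
Stronger core results with multidimensional prices.
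arXiv:2603.17862, 2026.

\bibitem[DS63]{DS63}
G.~Debreu and H.~Scarf.
A limit theorem on the core of an economy.
\emph{International Economic Review}, 4(3):235--246, 1963.

\bibitem[DS90]{DS90}
V.~I. Danilov and A.~I. Sotskov.
A generalized economic equilibrium.
\emph{Journal of Mathematical Economics}, 19:341--356, 1990.

\bibitem[EMZ23]{EMZ23}
F.~Echenique, A.~Miralles, and J.~Zhang.
Balanced equilibrium in pseudo-markets with endowments.
\emph{Games and Economic Behavior}, 141:428--443, 2023.

\bibitem[Flo01]{Flo01}
M.~Florig.
Hierarchic competitive equilibria.
\emph{Journal of Mathematical Economics}, 35:515--546, 2001.

\bibitem[GTV24]{GTV24}
J.~Garg, T.~Tr\"obst, and V.~Vazirani.
One-sided matching markets with endowments: equilibria and algorithms.
\emph{Autonomous Agents and Multi-Agent Systems}, 38(2):40, 2024.

\bibitem[HZ79]{HZ79}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
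\emph{Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem[KM02]{KM02}
A.~Konovalov and V.~Marakulin.
Generalized equilibrium in an economy without the survival assumption.
Econometric Institute Research Paper EI 2002-49, Erasmus University Rotterdam, 2002.

\bibitem[KM06]{KM06}
A.~Konovalov and V.~Marakulin.
Equilibria without the survival assumption.
\emph{Journal of Mathematical Economics}, 42(2):198--215, 2006.

\bibitem[Kon05]{Kon05}
A.~Konovalov.
The core of an economy with satiation.
\emph{Economic Theory}, 25(3):711--719, 2005.

\bibitem[Mar90]{Mar90}
V.~Marakulin.
Equilibrium with nonstandard prices in exchange economies.
In R.~Quandt and D.~Triska, editors, \emph{Optimal Decisions in Market and Planned Economies}, pages 268--282. Westview Press, 1990.

\bibitem[MC92]{MC92}
A.~Mas-Colell.
Equilibrium theory with possibly satiated preferences.
In M.~Majumdar, editor, \emph{Equilibrium and Dynamics: Essays in Honour of David Gale}, pages 201--213. Palgrave Macmillan, 1992.

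\bibitem[MP21]{MP21}
A.~Miralles and M.~Pycia.
Foundations of pseudomarkets: Walrasian equilibria for discrete resources.
\emph{Journal of Economic Theory}, 196:105303, 2021.

\end{thebibliography}

\appendix

\section{Existence with Slack: Proof of Lemma~\ref{lem:slack}}\label{app:slack}

This is the usual fixed point argument with a price-setting player.
For $p \in \RR^m_+$, let $F_i(p)$ be the set of cheapest bundles among those that maximize $u_i \cdot y$ subject to $p \cdot y \leq 1 + (1-\eps)\, p \cdot \omega_i$.
This set is non-empty, compact, and convex.

The correspondence $F_i$ has a closed graph.
To see this, let $p^t \to p$ and $y^t \to y$ with $y^t \in F_i(p^t)$.
Budgets are at least $1$, so the budget set varies continuously and $y$ is a maximizer at $p$.
Suppose another maximizer $y'$ were cheaper.
Then $y'$ leaves money unspent, so $u_i \cdot y' = \max_j u_{ij}$.
For large $t$, it is therefore a maximizer at $p^t$ that is cheaper than $y^t$, a contradiction.

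Fix $B > n/(\eps \min_j c_j)$ and $\eta > 0$.
For $y \in (\Delta_-)^n$, let $z(y) \coloneqq \sum_i y_i - (1+\eta)c$.
By Kakutani's theorem, there are $p \in [0,B]^m$ and $y_i \in F_i(p)$ such that $p$ maximizes $p' \cdot z(y)$ over $p' \in [0,B]^m$.
Summing the budget constraints gives
\[
    0 \leq p \cdot z(y) \leq n - \eps\, p \cdot c.
\]
So $p_j < B$ for all $j$.
The choice of $p$ then implies that $z(y) \leq 0$, with $z_j(y) = 0$ whenever $p_j > 0$.
Since $\sum_j z_j(y) \leq -\eta n < 0$, some price is zero.

Let $\eta \to 0$ along a convergent subsequence.
We obtain $p$ with $\min_j p_j = 0$ and $y_i \in F_i(p)$ with $\sum_i y_i \leq c$, where equality holds for every good with a positive price.
The total unassigned supply equals the agents' total unused capacity, so we can hand it out to obtain an allocation $x \geq y$.
Only free goods were added, so $x_i \in F_i(p)$.
Finally, a bundle that is cheaper than $x_i$ and weakly preferred to it would be a cheaper maximizer.
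Hence $p \in K(x)$. \qed

\section{Core Convergence: Proof of Theorem~\ref{thm:core}}\label{app:core}

\subsection{The upper bound}

In view of Proposition~\ref{prop:stable}, we fix $x \in RC^\infty$ and construct frugal prices for it.
We follow the recursion of \cite{BLXZ26}, which builds on \cite{DS63}, but choose every row inside $K(x)$.
Let $Q$ be the convex cone generated by $\RR^m_+$ and the vectors $y - x_i$, where $i$ is an agent and $y$ is a bundle with $u_i \cdot y \geq u_i \cdot x_i$.
This cone is polyhedral, and its dual cone is $K(x)$.

\begin{lemma}\label{lem:separate}
Suppose some agent is active on $H$.
Then there is $q \in K(x)$, not identically zero on $H$, such that $q \cdot y \geq q \cdot \omega_i$ whenever $i$ is active on $H$ and $y$ is a bundle supported on $H$ with $u_i \cdot y > u_i \cdot x_i$.
\end{lemma}

\begin{proof}
Regard $\RR^H$ as a coordinate subspace of $\RR^m$.
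Let $P \subseteq \RR^H$ be the convex hull of the vectors $y - \omega_i$ for such $i$ and $y$, and let $Q_H \coloneqq Q \cap \RR^H$.
We claim that no vector in $P + Q_H$ is strictly negative on all of $H$.

Suppose $\sum_i \lambda_i (y_i - \omega_i) + w$ is such a vector, where $\lambda \geq 0$ is non-zero, each $y_i$ is as above, and $w \in Q_H$.
After perturbing the positive $\lambda_i$ to rationals and scaling the whole vector, we may take the $\lambda_i$ to be integers.
By the definition of $Q$, we have $w \geq \sum_i \mu_i (y'_i - x_i)$ for some $\mu_i \geq 0$ and bundles $y'_i$ with $u_i \cdot y'_i \geq u_i \cdot x_i$.
We can round each $\mu_i$ up to an integer without changing this sum by moving $y'_i$ toward $x_i$.
In a large enough replica, $\lambda_i$ copies of each agent $i$ in $A_1$ and $\mu_i$ copies in $A_2$ then reject $x$.
This proves the claim.

By the separating hyperplane theorem, some non-zero linear functional on $\RR^H$ is non-negative on $P + Q_H$.
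Since $Q_H$ is a cone, it is non-negative on both $P$ and $Q_H$.
As $Q$ is polyhedral, Farkas' lemma extends it to a functional $q$ on $\RR^m$ that is non-negative on $Q$.
That is, $q \in K(x)$.
\end{proof}

Start with $H_1 = \{1, \dots, m\}$.
While some agent is active on $H_k$, let $p^{(k)}$ be given by Lemma~\ref{lem:separate}, and put $H_{k+1} \coloneqq \{j \in H_k : p^{(k)}_j = 0\}$.
The sets shrink strictly, and an agent can only be active on a set of at least two goods.
So the process stops after $d \leq m-1$ rounds.
If $d = 0$, then all agents are satiated and a single row of zeros supports $x$.

Suppose $d \geq 1$.
For an agent $i$, let $k \leq d+1$ be the largest index such that $x_i$ and $\omega_i$ are supported on $H_k$.
By Lemma~\ref{lem:budget}, she can only afford bundles supported on $H_k$.
If $k = d+1$, then she is not active on $H_k$, so $x_i$ is optimal.
If $k \leq d$, then $k_i = k$ and $b_i^{(k)} > 0$.
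By Lemma~\ref{lem:separate} and $p^{(k)} \in K(x)$, every strictly better bundle $y$ supported on $H_k$ has $p^{(k)} \cdot y \geq b_i^{(k)}$.
Applying this to $(1-\gamma)y$ for small $\gamma > 0$ shows that the inequality is strict.
So $(x,p)$ is a frugal LDE.

\subsection{Tightness}

Let $n \geq 3$, and now let $f(i) = \min\{i+2, n\}$ for all $i < n$.
Consider the standard market and allocation given by
\begin{align*}
    u_i &= 4e_i + e_{f(i)}, & \omega_i &= \tfrac12 (e_i + e_{i+1}), & x_i &= \tfrac12 (e_i + e_{f(i)}) \qquad (i < n), \\
    u_n &= 4e_1 + e_2, & \omega_n &= \tfrac12 (e_1 + e_n), & x_n &= \tfrac12 (e_1 + e_2).
\end{align*}
For $k \leq n-1$, let $p^{(k)} = \sum_{j \leq k} 4^{k-j} e_j$.
Each agent can afford exactly half a unit of her favorite good and gets her fallback for free, so $(x,p)$ is an LDE.
To check that it is frugal, take a row $q$ and an agent $i$ with favorite $a$ and fallback $b$.
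Since $q_a \geq 4q_b$, the numbers $\lambda = (q_a - q_b)/3$ and $\mu = (q_a - 4q_b)/3$ are non-negative.
We have $q_j \geq \lambda u_{ij} - \mu$ for all $j$, with equality at $a$ and $b$.
So any weakly preferred bundle $y$ has $q \cdot y \geq \lambda\, u_i \cdot x_i - \mu = q \cdot x_i$.
By Proposition~\ref{prop:stable}, $x \in RC^\infty$.

Now let $(x,p)$ be any LDE with this allocation.
Lemma~\ref{lem:interior} applies to every agent and gives $k_i = \ell(i)$ for $i < n$.
Since agent $i$ owns good $i+1$, we get $\ell(1) \leq \dots \leq \ell(n)$ and $\ell(n-1) \leq d$.
Suppose $\ell(i) = \ell(i+1)$ for some $i \leq n-2$.
Take the largest such $i$, and let $\pi = p^{(\ell(i))}$.
The inequality $\pi \cdot x_i \geq \pi \cdot \omega_i$ gives $\pi_{i+2} \geq \pi_{i+1} > 0$.
So $\ell(i+1) = \ell(i+2)$, and maximality forces $i = n-2$.
But then $\pi_n \geq \pi_{n-1} > 0$, whereas Lemma~\ref{lem:interior}(a) for agent $n-1$ gives $\pi_{n-1} \geq 4\pi_n$.
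This contradiction shows that $\ell(1) < \dots < \ell(n-1) \leq d$, so $d \geq n-1$. \qed

\end{document}
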